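\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\topdf{\texorpdfstring}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
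\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{section}

\title[Homotopy classification of $L^p$-algebras]{Homotopy classification of purely infinite $L^p$-graph and groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $1<p<\infty$. We prove that the $L^p$-operator algebras of two countable purely infinite simple graphs are homotopy equivalent as Banach algebras if and only if the corresponding graph $C^*$-algebras are isomorphic. Thus the Kirchberg--Phillips theorem holds for these algebras up to homotopy. We prove the same for all amenable, effective, minimal, purely infinite ample groupoids that satisfy a finite dimensionality condition.
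\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $p\in(1,\infty)$. Let $G$ be a second countable Hausdorff ample groupoid, $F^p(G)$ its reduced $L^p$-operator algebra, and $C^*(G)=F^2(G)$. We call $G$ a \emph{Kirchberg groupoid} if it is amenable, effective, minimal and purely infinite. We say that $G$ has \emph{finite genus} if every proper $G$-space is a finite union of invariant open sets that map equivariantly to $G$. The groupoid $G_E$ of a countable simple purely infinite (SPI) graph $E$ has both properties, and $F^p(G_E)$ is the $L^p$-graph algebra $\cO^p(E)$. Higher rank graphs and actions of groups with a finite dimensional classifying space also give groupoids of finite genus (Lemma \ref{lem:genus}).

A \emph{homotopy} between bounded homomorphisms $A\to B$ is a bounded homomorphism $A\to C([0,1],B)$. Unital homomorphisms $\phi,\psi:A\to B$ are \emph{asymptotically similar} if there is a continuous path $(u_t)_{t\ge0}$ of invertible elements, with $u_t$ and $u_t^{-1}$ bounded, such that $u_t\phi(a)u_t^{-1}\to\psi(a)$ for all $a$. Our main result is a Kirchberg--Phillips theorem for $L^p$-operator algebras.

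\begin{thm}\label{thm:intro}
Let $p\in(1,\infty)$ and let $G$ and $H$ be Kirchberg groupoids of finite genus. The following are equivalent.
\begin{itemize}
\item[i)] $F^p(G)$ and $F^p(H)$ are homotopy equivalent Banach algebras.
\item[ii)] $K_*(F^p(G))\cong K_*(F^p(H))$, and either both algebras are nonunital, or both are unital and the isomorphism can be chosen to preserve $[1]$.
\item[iii)] $C^*(G)\cong C^*(H)$.
\end{itemize}
If $G^0$ and $H^0$ are compact, these are also equivalent to
\begin{itemize}
\item[iv)] There are unital $p$-completely bounded homomorphisms $F^p(G)\rightleftarrows F^p(H)$ whose composites are asymptotically similar to the identity maps.
\end{itemize}
\end{thm}

\begin{coro}\label{coro:graphs}
If $E$ and $F$ are countable SPI graphs, then $\cO^p(E)$ is homotopy equivalent to $\cO^p(F)$ $\iff$ $C^*(E)\cong C^*(F)$.
\end{coro}

For a finite SPI graph, the pointed group $(\coker(I-A_E^t),[1])$ is therefore a complete homotopy invariant of $\cO^p(E)$. Theorem \ref{thm:intro} also shows that $\cO_2^p$, its Cuntz splice and $\cO_2^p\otimes_p\cO_2^p$ are homotopy equivalent, and that $\cO^p_\infty\otimes_p\cO^p(E)$ is homotopy equivalent to $\cO^p(E)$ for every countable SPI graph. We deduce the theorem from a statement about homomorphisms.

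\begin{thm}\label{thm:functor}
Let $G$ and $H$ be Kirchberg groupoids of finite genus with compact unit spaces. To each unital $*$-homomorphism $\alpha:C^*(G)\to C^*(H)$ one can assign a unital $p$-completely bounded homomorphism $\alpha_p:F^p(G)\to F^p(H)$ that induces the same map in $K$-theory. Up to asymptotic similarity, the assignment preserves identities and composition and depends only on the $KK$-class of $\alpha$.
\end{thm}

Corti\~nas, Montero and Rodr\'iguez \cite{cmr} proved that $\cO^p(E)$ is SPI exactly when $E$ is, and Bardadyn, Kwa\'sniewski and McKee \cite{bkm} gave criteria for groupoids. For $p=2$ these algebras are classified by $K$-theory \cite{kir,phi}. For $p\ne2$, $K$-theory classifies spatial AF algebras \cite{pv}, but the known results in the purely infinite case point the other way. Choi, Gardella and Thiel \cite{cgt} showed that an isometric isomorphism remembers the groupoid. Gardella and Gundelach \cite{gg} showed that there is no unital contractive homomorphism $\cO_2^p\otimes_p\cO_2^p\to\cO_2^p$, so the maps in our theorems cannot in general be contractive. The closest positive results that we know of are the homotopy classification of SPI Leavitt path algebras of finite graphs by Corti\~nas and Montero \cite{cm}, which involves no norms, and Chung's theorem \cite{chung} that $K_*(F^p(G))$ does not depend on $p$ when $G$ is amenable.

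Condition iv) gives an isomorphism when $p=2$, by Elliott's intertwining argument. For other $p$ the products of the conjugating elements need not stay bounded, and we make no claim about isomorphism. Our proof does not cover $p=1$, and we do not know whether finite genus can be dropped.

The plan of the proof comes from the $C^*$-algebraic theory \cite{kir,phi,gabe}; the work lies in keeping norms bounded without unitaries or positivity. Section \ref{sec:prelis} fixes terminology and Section \ref{sec:frames} proves an absorption lemma. In Section \ref{sec:embed} we embed $F^p(G)$ into $\cO_2^p$ for every amenable $G$ with compact unit space (Theorem \ref{thm:embed}). Section \ref{sec:k} introduces bivariant groups $k(A,D)$, and Section \ref{sec:morph} shows that they classify homomorphisms (Theorem \ref{thm:morph}). In Section \ref{sec:compare} we prove that they do not distinguish $F^p(G)$ from $C^*(G)$ in the second variable (Theorem \ref{thm:compare}). Section \ref{sec:final} contains the proofs of Theorems \ref{thm:intro} and \ref{thm:functor}.

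\section{Preliminaries}\label{sec:prelis}

Throughout, $1<p<\infty$ and $1/p+1/q=1$. Groupoids are second countable, Hausdorff and ample, and bisections are compact and open. All $G$-spaces are second countable, locally compact and Hausdorff, and maps between them are continuous. We write $G_x=s^{-1}(x)$ and $G^x=r^{-1}(x)$. The algebra $F^p(G)$ is the closed span of the characteristic functions $1_T$ of bisections, acting on $\ell^p(G)$ by left convolution.

\begin{defi}
A nonempty groupoid $G$ is a \emph{Kirchberg groupoid} if it is amenable and effective, and for all nonempty compact open $U,U'\subset G^0$ there is a bisection with source $U$ whose range is a proper subset of $U'$.
\end{defi}

The last condition expresses minimality and pure infiniteness \cite[Proposition 4.11]{matui}. For such $G$, the algebra $C^*(G)$ is separable, nuclear, simple and purely infinite \cite{ad} and satisfies the UCT \cite{tu}. By the Kirchberg--Phillips theorem, the unital ones among these algebras are classified by $(K_0,[1],K_1)$.

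\begin{lem}\label{lem:U}
A Kirchberg groupoid $G$ has a nonempty compact open set $U\subset G^0$ which is the disjoint union of the ranges of two bisections with source $U$. If $G$ has finite genus, so does $G|_U$. If $G^0$ is not compact, then $G\cong G|_U\times(\N\times\N)$.
\end{lem}
\begin{proof}
Modulo bisections, the nonempty compact open sets form a commutative semigroup in which $x+z=y$ can always be solved for $z$. This is a group; let $U$ represent its neutral element. Choose a continuous map $x\mapsto g_x\in G^x\cap s^{-1}(U)$. A proper $G|_U$-space is the part over $U$ of the induced proper $G$-space. Right multiplication by the $g_x$ turns equivariant maps into $G$ into equivariant maps into $s^{-1}(U)$, which proves the second assertion. If $G^0$ is not compact, a back and forth argument in the Kirchberg groupoid $G\times(\N\times\N)$ matches $G^0\times\{0\}$ with $U\times\N$ by countably many bisections.
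\end{proof}

\begin{lem}\label{lem:genus}
Let $\Gamma$ be a countable group with a finite dimensional classifying space and $c:G\to\Gamma$ a continuous cocycle. If the skew product $R=G\times_c\Gamma$ is an increasing union of compact open principal subgroupoids $R_n$, then $G$ has finite genus.
\end{lem}
\begin{proof}
The isotropy groups of $G$ embed in $\Gamma$ and so are torsion free. Hence $G$ acts freely on any proper $G$-space $Z$, and we must cover $Z/G$ by finitely many open sets over which $Z\to Z/G$ has a section. The principal $\Gamma$-bundle $(Z\times\Gamma)/G\to Z/G$ is pulled back from a finite dimensional complex, so it is trivial over the members of a finite open cover. Passing to one of them, we get $b:Z\to\Gamma$ with $b(gz)=c(g)b(z)$. This makes $Z$ a proper $R$-space with the same orbits.

If $N\subset Z$ is open and relatively compact, the arrows joining points of $N$ lie in some $R_n$. The part of $R_nN$ over a clopen transversal of $R_n$ is then a section over the image of $N$. Thus sections exist over all relatively compact open subsets of $Z/G$. Take a proper map $h:Z/G\to[0,\infty)$. There is a section over the disjoint union of the sets $h^{-1}(n-1,n+1)$ with $n$ even, and likewise with $n$ odd.
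\end{proof}

The hypothesis of the lemma passes to finite products. It holds for actions of $\Gamma$, and with $\Gamma=\Z^k$ for row-finite $k$-graphs without sources \cite[Section 6]{fkps}. It holds for every countable graph, since the skew product is the groupoid of an acyclic graph. If $E$ is SPI, then $G_E$ is amenable, effective and minimal, and every nonempty open subset of $G_E^0$ contains infinitely many disjoint copies of the cylinder of a vertex on a cycle. So $G_E$ is a Kirchberg groupoid. Moreover $F^p(G_E)=\cO^p(E)$, by the uniqueness theorem \cite[Theorem 1.2]{cr}. We write $G_2$ for the groupoid of $\cO_2^p$.

We give scalar matrices their operator norm on $\ell^p$. A \emph{$p$-algebra} is a complex algebra $D$ with complete norms on its spaces of rectangular matrices such that, for scalar matrices $\alpha,\beta$ and some constant $C$,
\[
\|\alpha x\beta\|\le\|\alpha\|\|x\|\|\beta\|,\qquad\|x\oplus y\|=\max(\|x\|,\|y\|),\qquad\|xy\|\le C\|x\|\|y\|.
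\]
A linear map is \emph{$p$-completely bounded} if it is uniformly bounded on all matrices. A \emph{morphism} is a $p$-completely bounded homomorphism, not necessarily unital, and homotopies of morphisms are required to be morphisms. If $\cX$ is an $\ell^p$-sum of Hilbert spaces, any closed subalgebra of $\cB(\cX)$ is a $p$-algebra, with matrices acting on the spaces $\ell^p_n(\cX)$. This is because scalar operators keep their norm on Hilbert space valued $\ell^p$ (Marcinkiewicz--Zygmund).

Closed ideals and quotients of $p$-algebras are $p$-algebras, and so is
\[
D_\fc=C_b([0,\infty),D)/C_0([0,\infty),D).
\]
Let $\cK$ be the compact operators on $\ell^p$, with matrix units $e_{ij}$. We write $\cK\otimes D$ for the completion of $\bigcup_nM_n(D)$. It is a $p$-algebra and a $\cB(\ell^p)$-bimodule. A tridiagonal matrix has norm at most three times the supremum of the norms of its entries.

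Suppose that $\phi$ is a homomorphism into an ideal of an algebra containing elements $V,W$ with $WV\phi=\phi$. Then $V\phi W$ is a homomorphism, and
\begin{equation}\label{eq:rot}
a\mapsto\begin{pmatrix}\cos t\\ V\sin t\end{pmatrix}\phi(a)\begin{pmatrix}\cos t&W\sin t\end{pmatrix}
\end{equation}
is a homotopy from $\phi\oplus0$ to $0\oplus V\phi W$.

\begin{lem}\label{lem:corner}
Let $J$ be a closed ideal of a Banach algebra $C$ and $e\in C$ an idempotent. Assume that for each separable $J_0\subset J$ there are $V\in eC$ and $W\in Ce$ with $WVz=z$ for all $z\in J_0$. Then $K_*(eJe)\to K_*(J)$ is an isomorphism.
\end{lem}
\begin{proof}
$K$-theory is the colimit of its values on separable closed subalgebras $J_0$. By \eqref{eq:rot}, the homomorphism $J_0\to eJe$, $z\mapsto VzW$, induces the same map to $K_*(J)$ as the inclusion. This gives surjectivity. Applying \eqref{eq:rot} to $Ve$ and $eW$ shows that its restriction to $J_0\cap eJe$ induces the same map to $K_*(eJe)$ as the inclusion. This gives injectivity.
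\end{proof}

For unital $p$-algebras $A$ and $Q$, let $\Rep(A,Q)$ be the category whose objects are the morphisms $A\to M_n(Q)$. An arrow $\phi\to\psi$ is a matrix $V=\psi(1)V\phi(1)$ with $V\phi(a)=\psi(a)V$ for all $a$. This category is additive and idempotent complete. We write $\phi\prec\psi$ if $\phi$ is isomorphic to a direct summand of $\psi$. As in Pe\l czy\'nski's decomposition method,
\begin{equation}\label{eq:pel}
\phi\oplus\phi\cong\phi\prec\psi\quad\Longrightarrow\quad\phi\oplus\psi\cong\psi .
\end{equation}

\section{Frames}\label{sec:frames}

In Sections \ref{sec:frames} to \ref{sec:compare}, $G$ is amenable with compact unit space and $A=F^p(G)$. By amenability, for each compact $L\subset G$ and $\varepsilon>0$ there is a locally constant, compactly supported $m\ge0$ on $G$ with
\begin{equation}\label{eq:amen}
\sum_{k\in G^x}m(k)=1\quad(x\in G^0),\qquad\sum_{k\in G^{s(h)}}|m(hk)-m(k)|<\varepsilon\quad(h\in L).
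\end{equation}
Choose points $x_j\in G^0$ such that each nonempty open set contains $x_j$ for infinitely many $j$. Put $X=\bigsqcup_jG_{x_j}$ and $\hat X=X\times\N$. A bisection $T$ acts on these sets by a partial bijection $x\mapsto Tx$. This gives representations $\pi$ and $\hat\pi$ of $A$ on $\ell^p(X)$ and $\ell^p(\hat X)$. Let $\cT_1\subset\cT_2\subset\cdots$ be finite sets of bisections, closed under inversion and containing $G^0$, that exhaust all bisections.

\begin{lem}\label{lem:folner}
There are contractive columns $v_n=(v_{n,x})_{x\in X}$ and rows $w_n=(w_{n,x})_{x\in X}$ over $A$, supported on finite subsets of $X$ that are disjoint for different $n$, such that $w_nv_n=1$ and
\[
\|\pi(a)v_n-v_na\|\le2^{-n},\qquad\|w_n\pi(a)-aw_n\|\le2^{-n}\qquad(a=1_T,\ T\in\cT_n).
\]
\end{lem}
\begin{proof}
Take $m$ as in \eqref{eq:amen} for $L=\bigcup\cT_n$, and let $L'=L\supp m$. Partition $G^0$ into small clopen sets $U$. Then each $L'\cap s^{-1}(U)$ is a disjoint union of bisections with source $U$, and we may assume that for any two of them $S,S'$ and any $T\in\cT_n$ the functions $m$, $1_{s(T)}$ and $1_T$ are constant on $S$, $r(S)$ and $S'S^{-1}$ respectively. For each $U$ pick an index $j$, not used before, with $x_j\in U$. Label each $S$ by its point $x$ in $G_{x_j}$, and write $\bar k$ for the label of the bisection containing $k\in L'$. Set $v_{n,x}=m(x)^{1/p}1_{S^{-1}}$ and $w_{n,x}=m(x)^{1/q}1_S$. Then $w_nv_n=1$, and
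\[
v_n\delta_g=\sum_{k\in G^{r(g)}}m(k)^{1/p}\delta_{(\bar k,k^{-1}g)}\qquad(g\in G).
\]
The pair $(\bar k,k^{-1}g)$ determines $k$ and $g$, so $v_n$ is an isometry.

If $Tg$ is undefined, both $\pi(a)v_n$ and $v_na$ kill $\delta_g$. If $Tg=hg$ with $h\in T$, then
\[
(\pi(a)v_n-v_na)\delta_g=\sum_k\big(m(k)^{1/p}-m(hk)^{1/p}\big)\delta_{(\overline{hk},k^{-1}g)}.
\]
These vectors are disjointly supported and have norm at most $\varepsilon^{1/p}$. The transpose of $w_n$ is $v_n$ with $q$ in place of $p$, so the same argument applies to it.
\end{proof}

\begin{defi}
Let $Q$ be a unital $p$-algebra. A \emph{frame} for a morphism $\psi:A\to Q$ is a family $f_x,f'_x\in Q$ $(x\in X)$ such that the finite subrows of $(f_x)$ and subcolumns of $(f'_x)$ are uniformly bounded, and for all bisections $T$
\[
f'_xf_y=\delta_{xy}1,\qquad\psi(1_T)f_x=f_{Tx},\qquad f'_x\psi(1_T)=f'_{T^{-1}x}.
\]
A term with an undefined index is zero.
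\end{defi}

For example $\hat\pi:A\to\cB(\ell^p(\hat X))$ has a frame, given by bijections $\hat X\to\{x\}\times\N$. Unital morphisms carry frames to frames. For $G\times G_2$ we always use base points of the form $(x_j,y_j)$. Then a frame for a morphism on $F^p(G\times G_2)=A\otimes_p\cO_2^p$ contains a frame for its restriction to $A$.

If $B\subset\cB(\ell^p(Y))$ is a closed unital subalgebra, let $\cM(B)$ be the idealizer of $\cK\otimes B$ in $\cB(\ell^p(\N\times Y))$.

\begin{lem}\label{lem:dom}
Let $Q=D_\fc$ with $D$ unital, or let $Q=\cM(B)/\cK\otimes B$. If $\psi:A\to Q$ has a frame, then $\phi\prec\psi$ for every morphism $\phi:A\to Q$.
\end{lem}
\begin{proof}
The elements $V_n=\sum_xf_x\phi(v_{n,x})$ and $W_n=\sum_x\phi(w_{n,x})f'_x$ are uniformly bounded and satisfy $W_mV_n=\delta_{mn}\phi(1)$. For $T\in\cT_n$ they intertwine $\phi(1_T)$ and $\psi(1_T)$ up to $O(2^{-n})$. Write $Q=M/I$ as in the statement and lift all these elements to $M$, keeping $V_n$ and $W_n$ uniformly bounded.

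Given finite sets $S_n\subset M$, there are compactly supported continuous functions $0\le g_n\le1$, on $[0,\infty)$ or on $\N$, such that $g_mg_n=0$ for $|m-n|>1$, $\sum g_n^4=1$ off a compact set, and
\[
\|[g_n,z]\|\le2^{-n},\qquad\|g_nz\|\le\|z+I\|+2^{-n}\qquad(z\in S_n).
\]
In the first case it suffices to place the supports far out. In the second, cut $\N$ into consecutive finite blocks for which each element of $\bigcup S_n$ is block tridiagonal modulo $I$. Then take the $g_n$ constant on blocks, slowly varying, and supported far out.

Put $V=\sum g_nV_ng_n$ and $W=\sum g_nW_ng_n$. These lie in $M$, since the terms of a given parity are disjointly supported. For suitable $S_n$, each of
\[
WV-\textstyle\sum_ng_n^4\phi(1),\qquad\psi(1_T)V-V\phi(1_T),\qquad W\psi(1_T)-\phi(1_T)W
\]
is a series whose $n$-th term lies in $I$ and is $O(2^{-n})$. Hence all three vanish in $Q$.
\end{proof}

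Applied to $M_k(D)$, the lemma shows that every object of $\Rep(A,D_\fc)$ is a summand of a multiple of $\psi$. Therefore
\begin{equation}\label{eq:end}
K_0\Rep(A,D_\fc)=K_0(\End\psi).
\end{equation}

\begin{lem}\label{lem:idframe}
If $G$ is a Kirchberg groupoid, the $x_j$ can be chosen so that the inclusion $A\to A_\fc$ has a frame.
\end{lem}
\begin{proof}
The space $G^0$ has no isolated points and the points with trivial isotropy are comeager. Choose the $x_j$ among them and in distinct orbits, so that $r:X\to G^0$ is injective. For each $j$ take bisections $T_{j,n}$ with source $G^0$ and pairwise disjoint ranges that converge to $x_j$. For $x\in G_{x_j}$ take a bisection $S_x\ni x$ and put $S_{x,n}=S_xT_{j,n}$. For $t=n+u$ with $0\le u\le1$ set
\[
f_x(t)=(1-u)^{1/p}1_{S_{x,n}}+u^{1/p}1_{S_{x,n+1}}.
\]
Define $f'_x(t)$ in the same way, with $q$ and the inverse bisections. For $x$ in a given finite set, a given $T$, and $n$ large, the $S_{x,n}$ have source $G^0$ and pairwise disjoint ranges, and $TS_{x,n}=S_{Tx,n}$. So we have a frame, with contractive rows and columns.
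\end{proof}

\section{Embedding \topdf{$F^p(G)$}{Fp(G)} into \topdf{$\cO_2^p$}{O2p}}\label{sec:embed}

\begin{thm}\label{thm:embed}
There is a morphism $A\to\cO_2^p$ that has a frame.
\end{thm}

Following Kirchberg \cite{kircar,kir}, we first realize $A$ as a subquotient of $\cO_2^p$ and then split the extension. The ideal will be spanned by martingale differences, and for $p\ne2$ these need not form an $\ell^p$-sum. Part ii) of the next lemma is designed to make them do so.

Fix $\varepsilon_n>0$ with $(5\varepsilon_n)^{1/\max(p,q)}\le2^{-n}$, so that $\sum_{n\ge1}\varepsilon_n<1/2$. Fix also nonempty finite sets $X_n$ increasing to $X$. Let $\dist_n$ be the distance in the graph on $\hat X$ with edges $\{x,Tx\}$, $T\in\cT_n$. For finite $U\subset\hat X$ let $U^+=\bigcup_{T\in\cT_n}TU$. An \emph{$n$-chart} of $U$ in a set $\Omega\subset\hat X$ is an injection $j:U^+\to\Omega$ such that, for $x\in U$ and $T\in\cT_n$, $Tj(x)$ is defined exactly when $Tx$ is, and then equals $j(Tx)$. We use the same terms for subsets of $X$, and call the sets $X\times\{k\}$ \emph{sheets}.

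\begin{lem}\label{lem:tower}
There are finite sets $\Omega_n\subset\hat X$ and $I_n$, and for each $i\in I_n$ a set $U_i\subset\Omega_{n+1}$, an $n$-chart $j_i$ of $U_i$ in $\Omega_n$ and a function $\rho_i\ge0$ supported in $U_i$, with the following properties.
\begin{itemize}
\item[i)] On $\Omega_{n+1}$ we have $\sum_i\rho_i=1$, and $\sum_i|\rho_i(x)-\rho_i(y)|\le5\varepsilon_n$ if $\dist_n(x,y)=1$.
\item[ii)] Consider the Markov chain that moves from $x\in\Omega_{n+1}$ to $j_i(x)\in\Omega_n$ with probability $\rho_i(x)$. Each $x$ has a distinguished index $i(x)$; call a step with $i\ne i(x)$ a \emph{jump}. From any starting point, the expected number of jumps is at most $2$.
\item[iii)] $\Omega_n$ contains $X_n\times\{0\}$, and no $j_i$ takes values in the sheet $0$.
\end{itemize}
\end{lem}
\begin{proof}
We first construct random partitions of $X$ by correlated sampling, as in \cite{kt}. Given $m$ as in \eqref{eq:amen} and $x\in G_{x_j}$, the formula $\mu_x(z)=m(xz^{-1})$ defines a probability measure on $G_{x_j}$. Take a Poisson process of points $(z,u,t)\in X\times[0,1]\times[0,\infty)$. Assign to $x$ the coordinate $z$ of the point with least $t$ among those with $u<\mu_x(z)$. The fibers of this assignment have bounded cardinality, and $x,y$ lie in different fibers with probability at most $\|\mu_x-\mu_y\|_1$. Balls of a given radius have bounded cardinality. So for suitable $m$ we get a random partition $\cP_n$ of $X$, into parts of size at most some $N_n$, which cuts any given $\dist_n$-ball of radius $1/\varepsilon_n$ with probability at most $\varepsilon_n$.

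Let $\Gamma_n\subset\Omega_n$ be the set of points from which the chain never jumps. We build the $\Omega_n$ by induction so that every $U\subset X$ with $|U|\le N_n$ has a random $n$-chart $j$ in $\Omega_n$, avoiding the sheet $0$, with
\begin{equation}\label{eq:good}
\Pr(j(x)\notin\Gamma_n)\le\varepsilon_1+\dots+\varepsilon_{n-1}\qquad(x\in U).
\end{equation}
There are finitely many subsets of $X$, the \emph{$n$-models}, such that each such $U$ is carried onto one of them by an $n$-chart. Let $\Omega_1=\Gamma_1$ consist of $X_1\times\{0\}$ and a copy of $U^+$ for each $1$-model $U$, all in different sheets.

Suppose $\Omega_n$ is constructed. For finite $Z\subset X$, restrict $\cP_n$ to $Z$ and then choose a random chart of each part as in \eqref{eq:good}. This experiment has finitely many outcomes $\omega$. For each $(n+1)$-model $U$ and each outcome $\omega$ for $Z=U^+$, put a copy $Z_\omega$ of $Z$ in a nonzero sheet of its own. In the sheet $0$ put $Z_\omega$ for $Z=X_{n+1}$ and any one outcome. Let $\Omega_{n+1}$ be the union of these sets.

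On $Z_\omega$, let $\omega(x)$ be the part containing $x$, and set
\[
\rho(x)=\min\{1,\varepsilon_n\dist_n(x,Z\setminus\omega(x))\}.
\]
We attach two kinds of indices to $Z_\omega$. The distinguished ones are the parts $S$ of $\omega$, with their charts and the functions $\rho1_S$. The others are the pairs consisting of an outcome $\omega'$ for $Z$ and a part $S$ of $\omega'$, with the chart given by $\omega'$ and the function $\Pr(\omega')(1-\rho)1_S$. The first kind contributes at most $2\varepsilon_n$ to the sum in i), because $\rho=\varepsilon_n$ at both ends of a cut edge. The second contributes at most $3\varepsilon_n$, because an edge is cut with probability at most $\varepsilon_n$.

As the random chart of a model $U$, take the copy $(U^+)_\omega$ with $\omega$ random. It sends $x$ into $\Gamma_{n+1}$ if $\rho(x)=1$ and the chart given by $\omega$ sends $x$ into $\Gamma_n$. This proves \eqref{eq:good} for $n+1$. Finally, by \eqref{eq:good}, each jump lands in the corresponding $\Gamma_n$ with conditional probability at least $1/2$. This proves ii).
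\end{proof}

Define an isometry $V_n:\ell^p(\Omega_{n+1})\to\ell^p(\Omega_n\times I_n)$ by
\[
V_n\delta_x=\sum_i\rho_i(x)^{1/p}\delta_{(j_i(x),i)}.
\]
Let $W_n$ be the transpose of the same matrix with $q$ in place of $p$. It is contractive and $W_nV_n=1$.

The algebra $\cO_2^p$ acts on $\ell^p(Y)$, where $Y=G_2$. Choose $|I_n|$ bisections with source $G_2^0$ whose ranges partition $G_2^0$. They identify $I_n\times Y$ with $Y$ and $M_{I_n}(\cO_2^p)$ with $\cO_2^p$. Put $B_n=M_{\Omega_n}(\cO_2^p)$. The map $b\mapsto V_nbW_n$ identifies $B_{n+1}$ with a corner of $B_n$, isometrically on all matrices. Thus $B_1\supset B_2\supset\cdots$. Let $1_n$ be the unit of $B_n$ and $d_n=1_n-1_{n+1}$.

\begin{lem}\label{lem:carleson}
The rows $(d_1,\dots,d_N)$ and the corresponding columns are uniformly bounded.
\end{lem}
\begin{proof}
Transposition exchanges $p$ and $q$, so it suffices to prove that $\sum_{n<N}\|d_n\xi\|^p\le C\|\xi\|^p$ for $\xi\in\ell^p(\Omega_1\times Y)$. Put $\xi_1=\xi$ and $\xi_{n+1}=W_n\xi_n$. Then $\|d_n\xi\|=\|(1-V_nW_n)\xi_n\|$.

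Make $\bigsqcup_{n\le N}\Omega_n\times Y$ into a forest of finite trees. The children of $(x,y)$ are the points $(j_i(x),(i,y))$ with $\rho_i(x)>0$, and they have transition probabilities $\rho_i(x)$. We may work in a single tree. Let $\nu(\alpha)$ be the probability of reaching the node $\alpha$ from the root, and put $f=\xi/\nu^{1/p}$ on the leaves. Then $\xi_n(\alpha)=\nu(\alpha)^{1/p}\langle f\rangle_\alpha$, where $\langle f\rangle_\alpha$ is the $\nu$-average of $f$ below $\alpha$. The root contributes at most $\|\xi\|^p$ to our sum.

If $\alpha$ is a distinguished child and has transition probability $\rho$, then
\[
\|(1-V_nW_n)\delta_\alpha\|^p=(1-\rho)^p+\rho^{p/q}(1-\rho)\le2(1-\rho).
\]
Put $c_\alpha=1-\rho$ for such a child and $c_\alpha=1$ for all other children. The operator $1-V_nW_n$ has norm at most $2$ and acts separately on each set of siblings. Hence the nodes other than the root contribute at most a constant times $\sum_\alpha c_\alpha\nu(\alpha)|\langle f\rangle_\alpha|^p$. The expected value of $c_\alpha$ at any step is at most twice the probability of a jump. By Lemma \ref{lem:tower} ii), the sum of $c_\alpha\nu(\alpha)$ over a node $\beta$ and its descendants is therefore at most $5\nu(\beta)$. Let $f^*$ be the maximal function of $f$. Applying this bound to the maximal nodes with $|\langle f\rangle_\beta|>\lambda$, integrating in $\lambda$, and using Doob's inequality, we get
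\[
\sum_\alpha c_\alpha\nu(\alpha)|\langle f\rangle_\alpha|^p\le5\int(f^*)^pd\nu\le5q^p\|\xi\|^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
\emph{Step 1: an extension inside $B_1$.} For $a\in A$ let $y_n(a)\in B_n$ be the scalar matrix obtained by compressing $\hat\pi(a)$ to $\Omega_n$. Let $1_n^\circ\in B_n$ be the characteristic function of the set of points of $\Omega_n$ all of whose $\dist_n$-neighbors lie in $\Omega_n$. Then $1_{n+1}\le1_n^\circ$.

Let $a=1_T$ with $T\in\cT_n$, and let $x\in\Omega_{n+1}$. If $Tx\in\Omega_{n+1}$, then
\[
(y_n(a)V_n-V_ny_{n+1}(a))\delta_x=\sum_i\big(\rho_i(x)^{1/p}-\rho_i(Tx)^{1/p}\big)\delta_{(j_i(Tx),i)}.
\]
These vectors are disjointly supported and have norm at most $2^{-n}$. If $Tx$ is undefined, both terms on the left vanish. If $Tx\notin\Omega_{n+1}$, then $W_ny_n(a)V_n\delta_x=0$. Together with the transposed statements, this gives
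\begin{gather}
\|y_{n+1}(a)-1_{n+1}y_n(a)1_{n+1}\|\le2^{-n},\label{eq:y1}\\
\|d_ny_n(a)1^\circ_{n+1}\|\le2^{1-n},\qquad\|1^\circ_{n+1}y_n(a)d_n\|\le2^{1-n}.\label{eq:y2}
\end{gather}
By Lemma \ref{lem:carleson}, the linear maps
\[
\Psi_N=y_N+\sum_{n<N}(d_ny_nd_n+d_ny_nd_{n+1}+d_{n+1}y_nd_n):A\to B_1
\]
are uniformly $p$-completely bounded. We have
\[
\Psi_{N+1}-\Psi_N=(y_{N+1}-1_{N+1}y_N1_{N+1})-d_Ny_N1_{N+2}-1_{N+2}y_Nd_N.
\]
So by \eqref{eq:y1} and \eqref{eq:y2} they converge pointwise to a $p$-completely bounded map $\Psi$. The matrix $\tau(a)=(d_m\Psi(a)d_n)_{m,n}$ is tridiagonal and so lies in $\cM(B_1)$. Moreover $\tau(1)=d:=\diag(d_n)$.

By Lemma \ref{lem:carleson} again, adding up the entries of a matrix defines a morphism $\gamma:d(\cK\otimes B_1)d\to B_1$. It satisfies
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma(\tau(a)z)=\Psi(a)\gamma(z),\qquad\gamma(z\tau(a))=\gamma(z)\Psi(a),\\
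\gamma(\tau(ab)-\tau(a)\tau(b))=\Psi(ab)-\Psi(a)\Psi(b).
\end{gathered}
\end{equation}
The first line is clear for finite matrices. For the second, let $b=1_T$ and $c=\Psi(ab)-\Psi(a)\Psi(b)$. Then
\[
1_{N+1}c1_{N+1}=1_{N+1}\big(y_N(ab)-y_N(a)y_N(b)\big)1_{N+1}+o(1),
\]
and the first term on the right is zero once $T\in\cT_N$. Also $cd_n=\sum_{|m-n|\le2}d_mcd_n$, and symmetrically. Hence the matrix $(d_mcd_n)=\tau(ab)-\tau(a)\tau(b)$ lies in $\cK\otimes B_1$, and $\gamma$ maps it to $c$. In particular $\tau$ induces a morphism $\dot\tau:A\to Q=\cM(B_1)/\cK\otimes B_1$.

\smallskip

\emph{Step 2: $\dot\tau$ has a frame.} By Lemma \ref{lem:tower} iii), the matrix units $e^n_{xy}\in B_n$ indexed by $X_n\times\{0\}$ lie in $d_nB_1d_n$. Fix $o\in X_1$. The inclusion $B_n\subset B_1$ and the isomorphism $B_1\cong\cO_2^p$ are implemented by contractive matrices over $\cO_2^p$. So there are contractions $u_n,u'_n\in B_1$ with $u'_nu_n=1_1$ and $u_nu'_n=e^n_{oo}$. By \eqref{eq:y2}, the diagonal matrices $f_x=\diag_n(e^n_{xo}u_n)$ and $f'_x=\diag_n(u'_ne^n_{ox})$ form a frame in $Q$.

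\smallskip

\emph{Step 3: splitting.} Carry out Steps 1 and 2 for $G\times G_2$ and restrict to $A$. Now $\dot\tau$ commutes with a copy of $\cO_2^p$ whose unit is $\dot\tau(1)$, so $\dot\tau\oplus\dot\tau\cong\dot\tau$. Enumerate $\hat X$ and regard $\hat\pi$ as a morphism into $\cM(B_1)$. It also has a frame and is isomorphic to its double. By Lemma \ref{lem:dom} and \eqref{eq:pel}, $\dot\tau\cong\hat\pi$ in $\Rep(A,Q)$.

Lift the isomorphism and its inverse to $U=dU$ and $U'=U'd$ in $\cM(B_1)$. Let $P$ be the projection onto the first $k$ coordinates. For large $k$, the element $(1-P)U'U(1-P)$ is invertible in its corner. After changing the lifts we may thus assume that $UP=PU'=0$ and $U'U=1-P$. Then
\[
\sigma(z)=\begin{pmatrix}U\\P\end{pmatrix}z\begin{pmatrix}U'&P\end{pmatrix}
\]
is a morphism on $\cM(B_1)$, and $\kappa(a)=\sigma(\hat\pi(a))-(\tau(a)\oplus0)$ lies in the corner of $M_2(\cK\otimes B_1)$ cut out by $d\oplus P$. Extend $\gamma$ to a morphism from this corner to $M_{1+k}(B_1)\cong\cO_2^p$, by summing over the indices of the first block only. By \eqref{eq:gamma},
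\[
\Theta(a)=(\Psi(a)\oplus0)+\gamma(\kappa(a))
\]
is a morphism. For $z\in\cK\otimes B_1$ we have $\Theta(a)\gamma\sigma(z)=\gamma\sigma(\hat\pi(a)z)$, and symmetrically. The idempotent $\gamma\sigma(e_{11})$ is a diagonal matrix unit, so it equals $uu'$ for some $u,u'$ with $u'u=1$. The elements $\gamma\sigma(e_{(x,0),1})u$ and $u'\gamma\sigma(e_{1,(x,0)})$ form a frame for $\Theta$.
\end{proof}

\section{A bivariant \topdf{$K$}{K}-theory}\label{sec:k}

For a $p$-algebra $D$ let $D^\sharp=\cB(\ell^p)\oplus(\cK\otimes D)$ be the semidirect product, with the maximum norms. Define
\[
k(A,D)=\ker\big(K_0\Rep(A,(D^\sharp)_\fc)\to K_0\Rep(A,\cB(\ell^p)_\fc)\big).
\]
This group is contravariant in $A$ and covariant in $D$. A morphism $\phi:A\to M_n(D_\fc)$ has a class $[\phi]\in k(A,D)$, obtained through the corner embedding $D\to\cK\otimes D$. Since $C_0([0,\infty),D)$ is contractible, evaluation at $0$ gives a natural map $K_*(D_\fc)\to K_*(D)$. Hence there is a natural map
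\[
k(A,D)\to\operatorname{Hom}(K_*(A),K_*(D)),
\]
which sends the class of $\phi:A\to D$ to $\phi_*$.

Identify $\ell^p$ with $\ell^p(\hat X)$, and let $J(D)$ be the algebra of elements of $(\cK\otimes D)_\fc$ that commute with $\hat\pi(A)$. The endomorphism ring of $\hat\pi$ over $(D^\sharp)_\fc$ is the semidirect product of $J(D)$ and its endomorphism ring over $\cB(\ell^p)_\fc$. So $k(A,D)=K_0(J(D))$, by \eqref{eq:end}. We put $k_*(A,D)=K_*(J(D))$. This is modelled on the description of $KK$ by localization algebras \cite{dww}.

Call a morphism an \emph{equivalence} if it induces isomorphisms on $k_*(A,-)$ for all $A$ as in Section \ref{sec:frames}. Equivalences induce isomorphisms in $K$-theory, because $K_*(D)$ is a natural retract of $k_*(\C,D)=K_*((\cK\otimes D)_\fc)$.

\begin{prop}\label{prop:homology}
\leavevmode
\begin{itemize}
\item[i)] Each closed ideal $I\subset D$ gives a natural six-term exact sequence for $k_*(A,-)$.
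\item[ii)] Let $D$ be a closed ideal of a unital $p$-algebra $M$ and $e\in M$ an idempotent. Assume there are bounded sequences of rows $a_n$ over $Me$ and columns $b_n$ over $eM$ with $a_nb_nz\to z$ for all $z\in D$. Then $eDe\to D$ is an equivalence. In particular the corner embedding $D\to\cK\otimes D$ is an equivalence for every $D$.
\item[iii)] Homotopic morphisms induce the same map on $k_*(A,-)$.
\end{itemize}
\end{prop}
\begin{proof}
i) The functor $(\cK\otimes-)_\fc$ is exact, by the Bartle--Graves theorem. So it suffices to show that $J(D)\to J(D/I)$ is onto. Lift $z\in J(D/I)$ to a bounded path $y$ in $\cK\otimes D$ and put $y_n=\sum_x\hat\pi(w_{n,x})y\hat\pi(v_{n,x})$. By Lemma \ref{lem:folner}, the $y_n$ are uniformly bounded lifts of $z$, and $\sup_t\|[\hat\pi(a),y_n(t)]\|\to0$ for each $a$. If $(h_n)$ is a partition of unity on $[0,\infty)$ whose supports go to infinity fast enough, then $\sum h_ny_n$ is a lift in $J(D)$.

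ii) Interpolate the rows by $(\sqrt{1-u}\,a_n,\sqrt u\,a_{n+1})$, placed in disjoint positions, and the columns likewise. This gives bounded continuous paths $a(t)$ and $b(t)$ with $a(t)b(t)z\to z$. Let $S_i$ be the isometries of $\ell^p(X\times\N)$ given by injections $\N\to\N$ with disjoint images, and $S'_i$ their transposes. Then $V(t)=\sum S_i\otimes b_i(t)$ and $W(t)=\sum S'_i\otimes a_i(t)$ are bounded paths of multipliers of $\cK\otimes M$. They commute with $\hat\pi(A)$, and $WV=1\otimes ab$. After speeding up the parameter, $WV$ acts as the identity on any given separable subset of $J(D)$. Now apply Lemma \ref{lem:corner}. For the last assertion take $M=D^\sharp$.

iii) By i), it suffices to show that $\ev_0:CD=C_0([0,1),D)\to D$ induces zero. Write elements of $J(CD)$ as functions $z(t,s)$, extended by zero for $s\ge1$. For a continuous function $\delta>0$ define
\[
\sigma:J(CD)\to J(\cK\otimes D),\qquad\sigma(z)(t)=\diag\big(z(t,j\delta(t))\big)_{j\ge0}.
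\]
This is a homomorphism. On a given separable subalgebra, if $\delta$ decreases fast enough, $\sigma$ is the orthogonal sum of $e_{00}\otimes\ev_0$ and the conjugate of $\sigma$ by the unilateral shift. By \eqref{eq:rot} and ii), $\ev_0$ induces zero.
\end{proof}

By i) and iii), $C_b([0,\infty),D)\to D_\fc$ is an equivalence. So evaluation at $0$ defines a natural map
\begin{equation}\label{eq:eps}
\epsilon:k_*(A,D_\fc)\to k_*(A,D).
\end{equation}

\section{Existence and uniqueness of morphisms}\label{sec:morph}

\begin{thm}\label{thm:morph}
Let $G$ be a Kirchberg groupoid with compact unit space and $A=F^p(G)$. Let $B$ be a unital $p$-algebra with a morphism $\iota:\cO_2^p\to B$ such that $u'\iota(1)u=1$ for some $u,u'\in B$. Then $\phi\mapsto[\phi]$ is a bijection from the asymptotic similarity classes of unital morphisms $A\to B$ onto the elements of $k(A,B)$ that send $[1_A]$ to $[1_B]$.
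\end{thm}

The hypothesis on $B$ holds for $F^p(H)$ whenever $H$ is a Kirchberg groupoid with compact unit space. Indeed, the two bisections of Lemma \ref{lem:U} give an isometric $\iota$ by \cite[Theorem 1.2]{cr}. It is a morphism because $M_n(\cO_2^p)\cong\cO_2^p$ by means of bisections.

Apply Theorem \ref{thm:embed} to $G\times G_2$, compose with $\iota$, and let $\theta:A\to B$ be the restriction. Multiplying by $u$ and $u'$ gives a frame $(f_x,f'_x)$ for $\theta$ in $B$. Moreover $\theta(A)$ commutes with the image of a unital morphism from $\cO_2^p$ to $B'=\theta(1)B\theta(1)$. In particular $\theta\oplus\theta\cong\theta$.

\begin{lem}\label{lem:unstable}
The map $K_0\Rep(A,B_\fc)\to k(A,B)$ is an isomorphism.
\end{lem}
\begin{proof}
View $B$ as the corner $e_{00}\otimes B$ of $B^\sharp$. By Lemma \ref{lem:dom}, $\theta$ is isomorphic over $(B^\sharp)_\fc$ to the summand of $\hat\pi$ defined by an idempotent $e$. Since $e$ factors through $\theta(1)$, it lies in $J=J(B)$. By \eqref{eq:end}, our map is $K_0(eJe)\to K_0(J)$. By Lemma \ref{lem:corner}, it suffices to find arrows $V:\hat\pi\to\theta$ and $W:\theta\to\hat\pi$ such that $WV$ acts as the identity on a given separable $J_0\subset J$.

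For $t=n+u$ with $0\le u\le1$ put $v(t)=(1-u)^{1/p}v_n+u^{1/p}v_{n+1}$, and define $w(t)$ similarly with $q$. Then $w(t)v(t)=1$. Let $h(t)=\diag(h_i(t))$ be a continuous path of finitely supported matrices with $0\le h_i\le1$. Enumerate $X$ as $(y_i)$ and set
\[
\sigma=\sum_ie_{0i}\otimes h_if_{y_i},\qquad\sigma'=\sum_ie_{i0}\otimes h_if'_{y_i}.
\]
These are bounded paths with $\sigma'\sigma=h^2\otimes1$. By Lemma \ref{lem:folner},
\[
V=\sum_xf_x\,\sigma\,\hat\pi(v_x),\qquad W=\sum_x\hat\pi(w_x)\,\sigma'f'_x
\]
are arrows, and $WV=\sum_x\hat\pi(w_x)(h^2\otimes1)\hat\pi(v_x)$. If $h(t)$ tends to $1$ fast enough, then $WVz=z$ for all $z\in J_0$.
\end{proof}

The next lemma turns asymptotic morphisms into morphisms without an infinite product of conjugations. The idea of absorbing the compact operators by means of commuting isometries is taken from \cite{gabe}.

\begin{lem}\label{lem:rect}
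Every element of $K_0\Rep(A,B_\fc)$ is the class of a morphism $A\to B$.
\end{lem}
\begin{proof}
The ring $\End\theta$ is the commutant of $\theta(A)$ in $B'_\fc$. As $\theta\oplus\theta\cong\theta$, every element of its $K_0$ is $-[P]$ for an idempotent $P\in\End\theta$. Lift $P$ to a bounded continuous path of idempotents $P(t)\in B'$. Choose $0=t_0<t_1<\cdots$ tending to infinity, so that the oscillation of $P$ on $[t_m,t_{m+1}]$ is small and tends to zero. With $P_m=P(t_m)$, there are invertible $g_m\to1$ such that $g_mP_mg_m^{-1}=P_{m+1}$.

Let $\alpha_m(t)\in[0,1]$ be continuous, equal to $0$ for $t\le t_m$ and to $1$ for $t\ge t_{m+1}$. Put $\beta_0=0$ and $\beta_{m+1}=(1-\alpha_m^2)^{1/2}$. Let $\cE=A\oplus(\cK\otimes B')$ be the semidirect product in which $A$ acts through $1\otimes\theta$. The formulas
\begin{align*}
R_t&=\sum_me_{mm}\otimes(1-P_m+\beta_mP_m)+\alpha_me_{m+1,m}\otimes g_mP_m,\\
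L_t&=\sum_me_{mm}\otimes(1-P_m+\beta_mP_m)+\alpha_me_{m,m+1}\otimes P_mg_m^{-1}
\end{align*}
define bounded paths in $1+\cK\otimes B'\subset\cE$. Since $\alpha_m\beta_m=0$, we have $R_tL_t=1-e_{00}\otimes P_0$ and $R_tL_tR_t=R_t$. For $t\in[t_n,t_{n+1}]$ put $\zeta_t=(-1)^n(\beta_{n+1}\delta_n-\alpha_n\delta_{n+1})$. This is a continuous path of real column vectors with $\zeta_t^{\mathsf T}\zeta_t=1$, and multiplying out gives
\[
L_tR_t=1-\zeta_t\zeta_t^{\mathsf T}\otimes P(t)+o(1).
\]
In particular $L_tR_t$ asymptotically commutes with $A$.

For $a\in A$ the matrix $R_taL_t-aR_tL_t=[R_t,a]L_t$ is tridiagonal. Each of its entries is eventually constant in $t$, and the entries in row $m$ tend to zero as $m\to\infty$, uniformly in $t$. Hence $\Phi(a)=\lim_tR_taL_t$ exists, and $\Phi:A\to\cE$ is a morphism. Over $\cE_\fc$, the paths $R$, $L$ and $\zeta$ show that the inclusion of $A$ is isomorphic to $\Phi\oplus(e_{00}\otimes\theta P)$.

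The commuting copy of $\cO_2^p$ provides $s_i,s'_i\in B'$ $(i\ge0)$ with $s'_is_j=\delta_{ij}$ and uniformly bounded rows $(s_i)$ and columns $(s'_i)$. So $\gamma(a,z)=\theta(a)+\sum s_iz_{ij}s'_j$ is a morphism $\cE\to B'$. Applying it gives $\theta\cong\gamma\Phi\oplus\theta P$. Since $[\theta]=0$, we get $[\gamma\Phi]=-[P]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morph}]
Choose the $x_j$ as in Lemma \ref{lem:idframe}. Then any unital morphism $\phi:A\to B$ has a frame in $B_\fc$, so $\phi\cong\phi\oplus\theta$ over $B_\fc$ by Lemma \ref{lem:dom} and \eqref{eq:pel}. If $\psi$ is also unital and $[\phi]=[\psi]$, then $\phi\oplus\theta\cong\psi\oplus\theta$ by Lemmas \ref{lem:unstable} and \ref{lem:dom}. Hence $\phi\cong\psi$ over $B_\fc$, which means that they are asymptotically similar. The converse is clear.

By Lemmas \ref{lem:unstable} and \ref{lem:rect}, any element of $k(A,B)$ is $[\phi]$ for a morphism $\phi:A\to B$. Suppose that $[\phi(1)]=[1]$. The idempotent $e=\theta(1)$ satisfies $e\oplus e\sim e$ and $1\precsim e\le1$. Hence $\phi(1)\oplus e\sim1\oplus e\sim1$, and $\phi\oplus\theta$ is conjugate to a unital morphism $A\to B$ with the same class.
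\end{proof}

\section{\topdf{$F^p(G)$}{Fp(G)} is equivalent to \topdf{$C^*(G)$}{C*(G)}}\label{sec:compare}

A $C^*$-algebra is a $p$-algebra for the norms $\|\cdot\|_h$ obtained by letting matrices act on the spaces $\ell^p_n(\cH)$ and taking the supremum over all representations on Hilbert spaces $\cH$. Every $*$-homomorphism is then a morphism.

Let $(D,\alpha)$ be a separable $G$-$C^*$-algebra. Given $x\in G^0$, a representation $\sigma$ of the fiber $D_x$ on $\cH=\ell^2$, and $l\in\{2,p\}$, the convolution algebra $C_c(G,r^*D)$ acts on $\ell^l(G_x,\cH)$ by
\[
(\lambda^l_{x,\sigma}(a)\xi)(g)=\sum_{k\in G^{r(g)}}\sigma(\alpha_g^{-1}(a(k)))\xi(k^{-1}g).
\]
For nonempty $\Pi\subset\{2,p\}$, let $D\rtimes_\Pi G$ be its closure on the $\ell^p$-sum $\cX$ of all these spaces with $l\in\Pi$. Note that $\cX$ is an $\ell^p$-sum of Hilbert spaces, on each of which the multiplier algebra $M(D)$ acts by a $*$-representation. The $p$-algebra $D\rtimes_\Pi G$ is functorial in $D$. Representations of ideals and corners extend, so inclusions of invariant ideals and corners induce maps that are isometric on all matrices.

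Write $F^\Pi(G)=C(G^0)\rtimes_\Pi G$. Then $F^{\{p\}}(G)=F^p(G)$ as $p$-algebras. If $G$ is a Kirchberg groupoid, then $F^{\{2\}}(G)$ is $C^*(G)$ with the norms $\|\cdot\|_h$. Indeed, by Voiculescu's theorem, any faithful representation of infinite multiplicity computes these norms.

\begin{thm}\label{thm:compare}
If $G$ is amenable, has finite genus and has compact unit space, then the canonical unital morphisms $F^{\{p\}}(G)\leftarrow F^{\{2,p\}}(G)\to F^{\{2\}}(G)$ are equivalences.
\end{thm}

Call $D$ \emph{good} if the maps from $D\rtimes_{\{2,p\}}G$ to $D\rtimes_{\{p\}}G$ and $D\rtimes_{\{2\}}G$ are equivalences. As in the comparison of $K$-groups \cite{laff,chung}, equivariant $KK$-theory reduces the theorem to proper coefficients. For these, spectral invariance is not enough, because $k_*$ is sensitive to uniform bounds. The next two lemmas take its place.

\begin{lem}\label{lem:loc}
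Let $\cD$ be a $p$-algebra on which the Boolean algebra of clopen sets $U\subset G^0$ acts unitally by central idempotent multipliers $1_U$ that are contractive on all matrices. Put $\|a\|_\loc=\inf_\cP\max_{U\in\cP}\|1_Ua\|$, where $\cP$ runs over finite clopen partitions. Let $\cD^\loc$ be the separated completion. Then $f:\cD\to\cD^\loc$ is an equivalence.
\end{lem}
\begin{proof}
Take a cofinal sequence of partitions $\cP_n$, starting with $\{G^0\}$, in which each step splits at most one set in two. Put $\Lambda_n(a)=\diag(1_Ua)_{U\in\cP_n}$. Join $\Lambda_n$ to $\Lambda_{n+1}$ by rotating the summand of one new set from the old diagonal position to a new one. This gives a path of homomorphisms $\Lambda_t:\cD\to\cK\otimes\cD$ with
\[
\|\Lambda_t(a)\|\le3\max_{U\in\cP_{n+1}}\|1_Ua\|\qquad(n\le t\le n+1)
\]
on all matrices. The same estimate holds in $\cD^\loc$. So for each of the two algebras, $\Lambda$ is a morphism into bounded paths, and $\Lambda_0$ is the corner embedding. The estimate also shows that $\Lambda$ induces a morphism $\dot\Lambda:\cD^\loc\to(\cK\otimes\cD)_\fc$. By naturality of \eqref{eq:eps}, both composites of $f_*$ and $\epsilon\dot\Lambda_*$ are induced by corner embeddings.
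\end{proof}

For $0<t\le1$ define sets $\Sigma_i(t)\subset[0,1/t]$, $i\ge0$, recursively. The sets $\Sigma_0,\dots,\Sigma_{i-1}$ cut $[0,1/t]$ into intervals, and $\Sigma_i$ consists of the initial fraction $t$ of each of them. The $\Sigma_i(t)$ have measure $1$ and are independent for the normalized measure. They depend continuously on $t$ in measure, and $\Sigma_i(1)=[0,1]$. The last interval at step $i$ starts at $(1-(1-t)^i)/t$, so as $t\to0$ they converge to $\Sigma_i(0):=[i,i+1]$. Let $e_{ij}(t)$ be the operator $\eta\mapsto1_{\Sigma_i(t)}\int_{\Sigma_j(t)}\eta$ on $L^p=L^p[0,\infty)$.

\begin{lem}\label{lem:ros}
Let $\cX$ be an $\ell^p$-sum of Hilbert spaces. Let $p_0,\dots,p_N$ act on each summand as mutually orthogonal selfadjoint projections, and let $a\in\cB(\cX)$ satisfy $a=\sum_{i,j}p_iap_j$. Then on $L^p([0,\infty),\cX)$,
\[
\Big\|\sum_{i,j}e_{ij}(t)\otimes p_iap_j\Big\|\le C_p\max\{\|a\|,\|(p_iap_j)_{i,j}\|\}\qquad(0\le t\le1).
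\]
\end{lem}
\begin{proof}
By duality and continuity we may assume that $p\ge2$ and $t>0$. The operator is $VaW$, where $V\xi=\sum1_{\Sigma_i}\otimes p_i\xi$ and $W\eta=\sum p_j\int_{\Sigma_j}\eta$. Put
\[
|\xi|^p=t^{p/2-1}\|\xi\|^p+\sum_i\|p_i\xi\|^p.
\]
The norm of $a$ for $|\cdot|$ is at most the maximum in the statement. It remains to bound $V$ and $W$, which can be done on one Hilbert summand at a time. Rosenthal's inequality \cite[Lemma 1]{ros} says that for independent random variables $Z_i\ge0$,
\[
\mathbb E\Big(\sum Z_i\Big)^{p/2}\le C\Big(\Big(\sum\mathbb EZ_i\Big)^{p/2}+\sum\mathbb EZ_i^{p/2}\Big).
\]
With $Z_i=\|p_i\xi\|^21_{\Sigma_i}$ this gives $\|V\xi\|^p\le C|\xi|^p$. By H\"older's inequality,
\[
\sum_j\|p_jW\eta\|^p\le\int\sum_j\|p_j\eta\|^p\le\|\eta\|_p^p,\qquad\|W\eta\|^2\le\int_0^{1/t}\|\eta\|^2\le t^{2/p-1}\|\eta\|_p^2.
\]
Thus $|W\eta|^p\le2\|\eta\|_p^p$.
\end{proof}

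We also need a way to apply Proposition \ref{prop:homology} ii). Suppose $z_1,\dots,z_n$ act on each Hilbert summand of $\cX$, with $\sum z_iz_i^*\le1$. Consider the row and the column
\begin{equation}\label{eq:rad}
\Big(2^{-n/q}\sum_i\eta_iz_i\Big)_{\eta\in\{\pm1\}^n},\qquad\Big(2^{-n/p}\sum_i\eta_iz_i^*\Big)_{\eta\in\{\pm1\}^n}.
\end{equation}
Their product is $\sum z_iz_i^*$. By the Khintchine--Kahane inequality and duality, their norms are bounded in terms of $p$ alone.

\begin{lem}\label{lem:induced}
If there is an equivariant map $Z\to G$, then every separable $G\ltimes Z$-algebra $D$ is good.
\end{lem}
\begin{proof}
Bounded continuous functions on $G$ act on $D$ as central multipliers. Write $G$ as a disjoint union of bisections $S_i$, with $S_0=G^0$, and let $p_i\in M(D)$ be the projection given by $S_i$. Put $\cD=D\rtimes_\Pi G$. Let $c_i=1_{S_i}p_0$, where $1_{S_i}$ now acts by convolution. Then $c_i$ and $c_i^*$ are contractive multipliers of $\cD$, $c_ic_i^*=p_i$, and $p_0\cD p_0=D_0:=p_0D$. The elements of $\cD$ of the form $a=\sum_{i,j\le N}p_iap_j$ form a dense subalgebra.

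For clopen $U\subset G^0$ the set $s^{-1}(U)$ is invariant, so it defines a central multiplier $1_U$ of $\cD$. Thus Lemma \ref{lem:loc} applies to $\cD$ and to $D_0$. We claim that for matrices $a$ over $D_0$, and every $\Pi$,
\begin{equation}\label{eq:fiber}
\|a\|_\loc=\sup_{y\in G^0}\|a_y\|_h.
\end{equation}
Let $\sigma$ be a nondegenerate representation of $(D_0)_y$, extended by zero to $D_y$. In $\lambda^l_{y,\sigma}$ the multiplier $1_U$ acts as the scalar $1_U(y)$, the projection $p_i$ acts as the characteristic function of $S_i\cap G_y$, and $a$ acts as $\sigma(a_y)$ at the coordinate $y$. This proves $\ge$. Conversely $\|1_Ua\|\le\|1_Ua\|_h$. The right side decreases to $\|a_y\|_h$ as $U$ shrinks to $y$, because an ultraproduct of representations of the $1_UD_0$ factors through $(D_0)_y$. Compactness of $G^0$ now gives \eqref{eq:fiber}.

Hence $D_0^\loc$ does not depend on $\Pi$, and it suffices to show that $\iota:D_0^\loc\to\cD^\loc$ is an equivalence for each $\Pi$. If $\Pi=\{2\}$, this follows from Lemma \ref{lem:loc} and Proposition \ref{prop:homology} ii), using \eqref{eq:rad} with $z_i=c_i$.

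Suppose that $p\in\Pi$. On the dense subalgebra define a homomorphism by $\Phi(a)=(c_i^*ac_j)_{i,j}$. Up to zero rows and columns, $\sigma(\Phi(a)_y)$ is the matrix of $\lambda^p_{y,\sigma}(a)$. By \eqref{eq:fiber}, $\Phi$ therefore extends to a morphism $\cD^\loc\to\cK\otimes D_0^\loc$. The composite $\Phi\iota$ is the corner embedding. By \eqref{eq:rot}, the other composite induces the same map on $k_*$ as the morphism $a\mapsto\diag(c_i)\Phi(a)\diag(c_j^*)=(p_iap_j)_{i,j}$.

The algebra $\cK(L^p)$ is the closure of an increasing union of matrix algebras, cut out by conditional expectations. So $\cK(L^p)\otimes\cD^\loc$ is defined in the same way as $\cK\otimes\cD^\loc$, and it contains the latter through $e_{ij}\mapsto e_{ij}(0)$. The corner embedding of $\cD^\loc$ into it is an equivalence by Proposition \ref{prop:homology} ii). Put
\[
H_t(a)=\sum_{i,j}e_{ij}(t)\otimes p_iap_j.
\]
Each $H_t$ is multiplicative, because $e_{ij}(t)e_{jk}(t)=e_{ik}(t)$. Lemma \ref{lem:ros}, applied to the matrices $1_Ua$, shows that $H$ extends to a homotopy of morphisms $\cD^\loc\to\cK(L^p)\otimes\cD^\loc$. It joins $a\mapsto(p_iap_j)$ to the corner embedding. So $\iota$ is an equivalence.
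\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
We use two known results. First, every homotopy invariant, stable, split exact functor from separable $G$-$C^*$-algebras to an additive category factors through $KK^G$ (see \cite{py} and \cite[Section 1]{bp}). Second, since $G$ is amenable, $C(G^0)$ is $KK^G$-equivalent to a separable $G\ltimes Z$-algebra for some proper $G$-space $Z$ (\cite{tu}; see also \cite[Section 1.5]{py}).

The functor $D\mapsto k_*(A,D\rtimes_\Pi G)$ has the three properties. The crossed product preserves homotopies and split exact sequences, so Proposition \ref{prop:homology} i) and iii) apply. For stability, let $e\in M(D)$ be an invariant full projection. There are $z_i\in De$ with $\sum z_iz_i^*=1$ strictly \cite[Lemma 2.3]{brown}. By \eqref{eq:rad} and Proposition \ref{prop:homology} ii), the map $(eDe)\rtimes_\Pi G\to D\rtimes_\Pi G$ is an equivalence. Regarding each comparison map as a functor into the category of arrows of graded abelian groups, we see that goodness is invariant under $KK^G$-equivalence.

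It remains to show that a $G\ltimes Z$-algebra $D$ is good when $Z$ is proper. Suppose that $Z=Z_1\cup Z_2$ with $Z_i$ open and invariant. Let $\cI_1,\cI_2,\cI_{12}\subset\cD=D\rtimes_\Pi G$ be the crossed products of the ideals of $D$ defined by $Z_1$, $Z_2$ and $Z_1\cap Z_2$. Take a partition of unity $f_1,f_2$ on $Z/G$ subordinate to this cover. Multiplication by $f_1$ induces an inverse to $\cI_1/\cI_{12}\to\cD/\cI_2$, so this map is an isomorphism of $p$-algebras. By Proposition \ref{prop:homology} i) and the five lemma, $D$ is good if the three ideals are. Since $G$ has finite genus, Lemma \ref{lem:induced} and induction on the size of the cover finish the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:intro} and \ref{thm:functor}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:functor}]
Theorem \ref{thm:compare} gives isomorphisms
\[
\eta_G:k(A,F^p(G))\to k(A,C^*(G))
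\]
that are natural in $A$. It also gives a compatible identification of $K_*(F^p(G))$ with $K_*(C^*(G))$, which preserves $[1]$. The element
\[
\eta_H^{-1}\alpha_*\eta_G[\id]\in k(F^p(G),F^p(H))
\]
induces $\alpha_*$ in $K$-theory. By Theorem \ref{thm:morph} it is the class of a unital morphism $\alpha_p$, unique up to asymptotic similarity. For $\alpha=\id$ we get the identity. If $\beta:C^*(H)\to C^*(H')$ is a second unital $*$-homomorphism, naturality in the first variable gives
\[
[\beta_p\alpha_p]=\alpha_p^*\,\eta_{H'}^{-1}\beta_*\eta_H[\id]=\eta_{H'}^{-1}\beta_*\eta_H[\alpha_p]=\eta_{H'}^{-1}\beta_*\alpha_*\eta_G[\id]=[(\beta\alpha)_p].
\]
So $\beta_p\alpha_p$ and $(\beta\alpha)_p$ are asymptotically similar. Finally, the proof of Theorem \ref{thm:compare} for the one-point groupoid shows that $k(A,-)$ factors through $KK$ on separable $C^*$-algebras. Hence $[\alpha_p]$ depends only on the $KK$-class of $\alpha$.
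\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Assume first that both unit spaces are compact. Theorem \ref{thm:functor} shows that iii) implies iv). Let $\phi,\psi$ be as in iv). Then $u_0(\psi\phi)u_0^{-1}$ is homotopic to the identity for some invertible $u_0$, so $\phi$ has a left homotopy inverse. Likewise $\phi\psi$ is homotopic to an inner automorphism, so $\phi$ has a right homotopy inverse. This proves i), and all the maps and homotopies involved are morphisms. An idempotent homotopic to $1$ equals $1$, so homotopy equivalences of unital Banach algebras are unital. Thus i) implies ii). Theorem \ref{thm:compare} and the Kirchberg--Phillips theorem show that ii) implies iii).

Next assume that neither unit space is compact. By Lemma \ref{lem:U} we have $F^p(G)=\cK\otimes F^p(G|_U)$ and $F^p(H)=\cK\otimes F^p(H|_{U'})$, and similarly for $p=2$. The two reductions are Kirchberg groupoids of finite genus whose units have class zero in $K_0$. By Theorem \ref{thm:compare} and the Kirchberg--Phillips theorem, each of ii) and iii) is equivalent to $C^*(G|_U)\cong C^*(H|_{U'})$. In that case the first paragraph gives a homotopy equivalence made of morphisms, and tensoring it with $\cK$ proves i). Clearly i) implies ii).

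Finally let $G^0$ be compact and $H^0$ noncompact. Then ii) and iii) fail. Suppose that $\phi:F^p(G)\to F^p(H)$ has a homotopy inverse $\psi$, so that $\psi\phi(1)=1$. The idempotent $\phi(1)\in\cK\otimes F^p(H|_{U'})$ is similar to a finite matrix, so it is orthogonal to a nonzero idempotent $e$. Then $\psi(e)=0$. This is impossible, since $\phi\psi(e)$ is homotopic to $e$. Hence i) fails too.
\end{proof}

\end{document}
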